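\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\p}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dd}{\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniform estimates for the Hitchin section]{Uniform estimates and
compactness for the harmonic maps of the Hitchin section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local energy of the harmonic maps attached to the Hitchin
section of $\mathrm{SL}(k,\R)$, directly from the holomorphic differentials and
up to constants which depend only on $k$. The differentials and the hyperbolic
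Riemann surface are arbitrary. It follows that the pointed minimal surfaces of
all Hitchin representations of a given rank form a precompact family, with
uniform local bounds on area and total curvature, and that the domination
conjecture of Dai and Li holds in an averaged form up to a constant. We also
show that the distance from the Higgs field to the non-regular endomorphisms
dominates the Poincar\'e metric. The proofs use the boundary distance and a
Bergman kernel of a Stein manifold spread over the symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

Hitchin \cite{H1,H2} parametrized a component of the space of representations
of a closed surface group in $\mathrm{SL}(k,\R)$ by holomorphic differentials
$a_2,\ldots,a_k$ on a Riemann surface $X$. Using the work of Simpson \cite{S},
Biswas, Ar\'es-Gastesi and Govindarajan \cite{BAG} did the same for punctured
surfaces. For $k=2$ they showed that the solution of Hitchin's equation gives a
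complete hyperbolic metric, and they left the components with $k>2$ for further
study. In every rank the solution is an equivariant harmonic map
$$ f\,:\,\widetilde X\,\longrightarrow\,\mathrm{SL}(k,\R)/\mathrm{SO}(k). $$
It is a minimal immersion when $a_2=0$, and every Hitchin representation of a
closed surface group has such a minimal surface \cite{La}. The question
addressed here is how to read the geometry of $f$ from the differentials.

We first recall what is known. When only $a_k$ is non-zero, the equation is a
Toda system, to which the maximum principle applies. The estimates for harmonic
diffeomorphisms \cite{Mi,W}, for affine spheres \cite{Ca,CY,BH}, for maximal
surfaces of signature $(2,2)$ \cite{LTW} and for cyclic Higgs bundles \cite{LM1}
belong to this case. In these low rank geometries, a basic fact is that the
space of all pointed complete solutions is compact. For general differentials,
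Simpson's estimate bounds the energy density from above. Li \cite{L} proved that
the energy density is at least its Fuchsian value, and Li and Mochizuki
\cite{LM3} extended this to open surfaces; this lower bound does not involve the
differentials. Finer results are available along rays
\cite{Mo,MS,SS}, or for a given Higgs field with generically distinct
eigenvalues \cite{LM2}. Their constants depend on the way in which the
eigenvalues come together.

Our main result has no such dependence. Let $g_0$ be the Poincar\'e metric of
curvature $-4$, and let $e$ be the energy density of $f$ with respect to $g_0$.
For $p\in\widetilde X$ put
\begin{equation}\label{eq:r}
 r(p)\,:=\,\max\big\{\,r\le \tfrac1{10}\ :\ r^j\,|a_j|_{g_0}\le 1
 \text{ on } B(p,r) \text{ for } j=2,\ldots,k\,\big\},
\end{equation}
where $B(p,r)$ is the $g_0$-ball in $\widetilde X$. (Radii of this kind are
familiar from weighted $\bar\partial$-estimates \cite{Ch}.) We prove in
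Theorem~\ref{thm:main} that, for $k\ge3$,
$$ c\ \le\ \int_{B(p,\,r(p)/2)} e\ dA_{g_0}\ \le\ C, $$
where $c,C>0$ depend only on $k$. The upper bound is Simpson's, and the lower
bound is the new part. The theorem applies to every Hitchin representation of a
closed surface, with any complex structure, and to the parabolic Higgs bundles
of \cite{BAG}. More generally, it applies to every complete real solution, in
the sense of Section 2, on any hyperbolic Riemann surface.

Several consequences are drawn in Section 4. The metric $e\,g_0$ is uniformly
quasi-isometric to the explicit metric $g_0/r^2$. The intrinsic unit balls of
Hitchin minimal surfaces have area and total curvature bounded in terms of $k$.
Any sequence of pointed Hitchin minimal surfaces of rank $k$, of arbitrary
genera, subconverges to a complete branched minimal surface. Dai and Li
\cite{DL1} conjectured that the Hitchin section maximizes the energy density in
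each fiber of the Hitchin map; see \cite{DT} for $k=2$ and \cite{DL2} for the
Fuchsian fibers. We obtain this in all fibers, after averaging and up to a
factor depending on $k$. We do not obtain the factor $1$. An example shows that
our lower bound for the energy has no pointwise version.

The proof takes place on the manifold $Y$ of symmetric matrices with a
normalized isotropic cyclic vector. This is the orbit of the Kostant--Rallis
section \cite{KR}, and it is a Stein manifold spread over the vector space of
traceless symmetric matrices. A plurisubharmonic function on $Y$ gives a scalar
differential inequality for Hitchin's equation, with an error term which is a
priori quadratic in the Higgs field. We find two functions for which the error
is controlled however large the Higgs field is. In Section 2 we use Oka's
boundary distance, and obtain a Schwarz lemma. In Section 3 we use a Bergman
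kernel with Gaussian weight, and obtain the main estimate.

Throughout, $c$ and $C$ denote positive constants which depend only on $k$ and
may change from line to line. In a coordinate $z$ we write $\dd$ for
$\partial^2/\partial z\partial\bar z$.

\section{A Schwarz lemma for the Hitchin section}

Let $X$ be a Riemann surface covered by the disc. Fix a square root of its
canonical bundle $K$, and let $a_j\in H^0(X,K^j)$, $2\le j\le k$. Put
$$ E\,:=\,K^{(k-1)/2}\oplus K^{(k-3)/2}\oplus\cdots\oplus K^{(1-k)/2}. $$
In a coordinate $z$, identify the standard frame of $E$ with the basis
$1,x,\ldots,x^{k-1}$ of
$$ \mathcal O[x]\big/\big(x^k-a_2x^{k-2}-\cdots-a_k\big). $$
The Higgs field is $\theta=\phi\,dz$, where $\phi$ is multiplication by $x$. Let
$Q(s,s')$ be the coefficient of $x^{k-1}$ in the product $ss'$. This is a
non-degenerate symmetric form on $E$, for which $\phi$ is symmetric. The section
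$v=1$ satisfies
\begin{equation}\label{eq:cyc}
 Q(\phi^jv,v)=0\quad(0\le j\le k-2),\qquad Q(\phi^{k-1}v,v)=1 .
\end{equation}
A hermitian metric $h$ on $E$ is {\it harmonic} if, in holomorphic frames,
\begin{equation}\label{eq:hit}
 \partial_{\bar z}\,(h^{-1}\partial_zh)\,=\,[\phi,\phi^{*_h}].
\end{equation}
It is {\it real} if $Q:E\to E^*$ is an isometry; each fiber then has a basis
which is orthonormal for both $h$ and $Q$. For a real harmonic metric we put
$$ g\,:=\,|\phi|_h^2\,|dz|^2\,=\,e\,g_0,\qquad
 |\phi|_h^2:=\tr(\phi\phi^{*_h}). $$
Up to a normalizing constant, $e$ is the energy density of the harmonic map $f$,
and $g$ is the induced metric if $a_2=0$. The function $\log|\phi|_h$ is
subharmonic. We will often use {\it Simpson's estimate} \cite{S},
\cite[Proposition 2.1]{Mo}: for any harmonic bundle of rank $k$ on the unit disc
whose eigenvalues are bounded by $A$, the function $|\phi|_h$ is bounded on
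$\{|z|\le3/4\}$ in terms of $k$ and $A$.

Now let $Q$ be the standard bilinear form on $\C^k$. Let $\p$ be the space of
traceless complex symmetric matrices, with $\langle A,B\rangle=\tr(AB^*)$, and
let $N=\dim\p$. Expanding both sides, one finds for all matrices $A,B$ that
\begin{equation}\label{eq:id}
 \tr\big([A,A^*][B,B^*]\big)\,=\,|[A,B^*]|^2-|[A,B]|^2 .
\end{equation}
Define
$$ Y\,:=\,\{(\phi,v)\in\p\times\C^k\ :\ \text{(\ref{eq:cyc}) holds}\},
 \qquad \pi(\phi,v):=\phi . $$
The group $\mathrm O(k,\C)$ acts on $Y$, and $t\in\C^*$ acts by
$(\phi,v)\mapsto(t^2\phi,t^{1-k}v)$. For $s>0$ we write $s\cdot y$ for the
action of $t=\sqrt s$, so that $\pi(s\cdot y)=s\,\pi(y)$. A function on $Y$ is
called {\it invariant} if it is invariant under $\mathrm O(k)\times S^1$.

\begin{lemma}\label{lem:Y}
$Y$ is a Stein manifold, and $\pi$ is a local biholomorphism whose fibers have
at most $2^k$ points. Every matrix in $\pi(Y)$ is regular, that is, has a cyclic
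vector.
\end{lemma}

\begin{proof}
By (\ref{eq:cyc}) the $Q$-Gram matrix of $v,\phi v,\ldots,\phi^{k-1}v$ has
determinant $\pm1$, so these vectors form a basis. Up to a factor $2$, they are
the gradients in $v$ of the $k$ quadratic equations (\ref{eq:cyc}). Hence $Y$ is
a smooth closed subvariety of $\p\times\C^k$, and $\pi$ is \'etale. The bound on
the fibers is B\'ezout's theorem.
\end{proof}

Let $d(y)$ be the radius of the largest open ball centered at $\pi(y)$ over
which $\pi$ has a holomorphic section through $y$. The function $d$ is positive,
continuous and invariant, and $d(s\cdot y)=s\,d(y)$. It is at most the distance
from $\pi(y)$ to the non-regular matrices in $\p$; in particular
$d(y)\le|\pi(y)|$. Oka's theorem says that for a Stein manifold spread over
$\C^N$ the function $-\log d$ is plurisubharmonic \cite[Chapter 2]{JP}.

Let $h$ be a real harmonic metric and $z$ a coordinate. Writing $(\phi,v)$ in a
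frame which is orthonormal for $h$ and $Q$, we get a smooth map $y(z)$ into $Y$,
well defined modulo $\mathrm O(k)$. A change of coordinate acts on $y$ through
$\C^*$. Therefore
$$ g_d\,:=\,d(y(z))^2\,|dz|^2 $$
is a continuous conformal metric on $X$, and $g_d\le g$. We call $h$
{\it complete} if $g_d$ is complete. This is automatic if $X$ is compact; open
surfaces are discussed at the end of this section.

For a smooth function $w$ on $Y$, and $\phi=\pi(y)$, put
$$ Dw(y):=\frac12\,\frac{d}{dt}\Big|_{t=0}w\big(e^{t[\phi,\phi^*]}y\big),
 \qquad \dot w(y):=\frac{d}{dt}\Big|_{t=0}w(e^t\cdot y). $$

\begin{lemma}\label{lem:boch}
Near $z=0$ there is a holomorphic map $y_0$ into $Y$ such that, modulo
$\mathrm O(k)$,
\begin{equation}\label{eq:normal}
 y(z)=\exp\big(\tfrac12|z|^2M+O(|z|^3)\big)\,y_0(z),\qquad
 M=[\phi,\phi^*],\quad\phi=\pi(y_0(0)),
\end{equation}
the exponent being in $\so(k,\C)$. If $w$ is smooth, invariant and
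plurisubharmonic, and $\sigma(z)$ is a smooth positive function, then
\begin{equation}\label{eq:boch}
 \dd\,\big(w(\sigma\cdot y)\big)\ \ge\ \sigma^{-2}\,Dw(\sigma\cdot y)
 +\dot w(\sigma\cdot y)\,\dd\log\sigma .
\end{equation}
\end{lemma}

\begin{proof}
In a holomorphic $Q$-orthonormal frame we have $h=e^\eta$, with $\eta$ hermitian
and antisymmetric. We may assume that $\eta(0)=0$. Changes of frame of the form
$\exp(zA)$ and $\exp(z^2A')$, with $A,A'\in\so(k,\C)$, remove the terms in
$z,\bar z,z^2,\bar z^2$ from the Taylor series of $\eta$. Then
$\eta=|z|^2M+O(|z|^3)$, and (\ref{eq:hit}) identifies $M$. If $y_0$ denotes
$(\phi,v)$ in this frame, then $y=e^{\eta/2}y_0$. This is (\ref{eq:normal}).

Write $\log\sigma=2\,\mathrm{Re}\,\beta+|z|^2\,\dd\log\sigma(0)+O(|z|^3)$ with
$\beta$ holomorphic, and let $y_1$ be the image of $y_0$ under $e^\beta\in\C^*$.
Since $M=\sigma^{-2}[\sigma\phi,\sigma\phi^*]$, the function $w(\sigma\cdot y)$
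equals $w(y_1)$, plus $|z|^2$ times the right side of (\ref{eq:boch}) at $0$,
plus $O(|z|^3)$. As $y_1$ is holomorphic, $w(y_1)$ is subharmonic.
\end{proof}

The next lemma controls the corresponding error term for the function $d$.

\begin{lemma}\label{lem:near}
Let $y\in Y$ and $\phi=\pi(y)$. There is $\delta\in\p$, with $|\delta|=d(y)$,
such that $d(\gamma y)\le|\gamma\delta\gamma^{-1}|$ for all
$\gamma\in\mathrm O(k,\C)$, and
$$ \tr\big([\phi,\phi^*][\delta,\delta^*]\big)\ \le\ 2|\delta|^4 . $$
\end{lemma}

\begin{proof}
Let $B$ be the open ball of radius $d(y)$ about $\phi$. Since $B$ is maximal,
there is $\delta$ with $|\delta|=d(y)$ such that the closed segment $S$ from
$\phi$ to $\phi_0:=\phi+\delta$ has no lift starting at $y$. Then
$\gamma S\gamma^{-1}$ has no lift starting at $\gamma y$, which gives the first
inequality.

For $\gamma$ near the identity, $\gamma y$ lies on the section over $B$. If
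$\gamma\phi_0\gamma^{-1}$ were in $B$, this section would lift
$\gamma S\gamma^{-1}$, because $B$ is convex. So
$|\gamma\phi_0\gamma^{-1}-\phi|$ has a local minimum at $\gamma=1$, and
$\tr(\xi[\phi_0,\delta^*])=0$ for all $\xi\in\so(k,\C)$. The matrix
$[\phi_0,\delta^*]$ is antisymmetric, so it vanishes. Thus
$[\phi,\delta^*]=-[\delta,\delta^*]$, and (\ref{eq:id}) gives
$$ \tr\big([\phi,\phi^*][\delta,\delta^*]\big)\le|[\delta,\delta^*]|^2
 =2|\delta\delta^*|^2-2|\delta^2|^2\le2|\delta|^4 . \qedhere $$
\end{proof}

\begin{thm}\label{thm:schwarz}
Let $h$ be a complete real harmonic metric. Then $g_d\ge g_0$. In particular, at
every point of $X$ the Higgs field is at distance at least $1$, with respect to
$h$ and $g_0$, from every non-regular traceless $Q$-symmetric element of
$\mathrm{End}(E)\otimes K$.
\end{thm}

\begin{proof}
We work on the disc $\widetilde X$, and write $d(z)=d(y(z))$. Use
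(\ref{eq:normal}) at a given point, and apply Lemma~\ref{lem:near} to $y_0(z)$.
Since $M$ differs by $O(|z|)$ from $[\pi y_0(z),\pi y_0(z)^*]$, we obtain
$$ \log d(z)^2\ \le\ \log d(y_0(z))^2+2\,d(0)^2|z|^2+o(|z|^2). $$
The first term on the right is superharmonic by Oka's theorem. So the mean of
$\log d^2$ on the circle $|z|=t$ is at most $\log d(0)^2+2d(0)^2t^2+o(t^2)$.

Given $\epsilon>0$, choose a smooth function $\chi$ on the disc with
$2d^2<\dd\chi<(2+\epsilon)d^2$. By the above inequality and Blaschke's mean
value criterion, the continuous function $\chi-\log d^2$ is strictly
subharmonic. Richberg's theorem \cite[I.5.E]{De} gives a smooth subharmonic
function $\psi$ which differs from it by less than $\epsilon$. The metric
$e^{\chi-\psi}|dz|^2$ is smooth and within a factor $e^{\epsilon}$ of $g_d$, so
it is complete. Its curvature is at least $-2(2+\epsilon)e^\epsilon$. By Yau's
Schwarz lemma \cite{Y}, a complete conformal metric of curvature at least $-4A$
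is at least $g_0/A$. Now let $\epsilon\to0$.
\end{proof}

\noindent{\bf Remark.} Suppose that the $a_j$ are bounded with respect to $g_0$.
Li and Mochizuki \cite{LM3} show that there is a real harmonic metric which is
mutually bounded with the Fuchsian one, that is, with the metric defined by
$g_0$ for $a=0$. Compute $y$ at each point in a coordinate with
$|dz|_{g_0}=1$ there. These values lie in a compact subset of $Y$, so this
metric is complete. On a punctured surface, differentials $a_j$ with poles of
order at most $j-1$ are bounded. Thus the harmonic metrics of \cite{BAG} are
complete.

In fact complete real harmonic metrics exist for all $X$ and all $a_j$. Indeed,
for $\epsilon,A>0$ the set $\{d\ge\epsilon,\ |\pi|\le A\}$ is compact, since
$\pi$ has finitely many sections over a given ball. Exhaust $X$ by relatively
compact domains, and take the above metric on each of them. By
Theorem~\ref{thm:schwarz} and Simpson's estimate, the maps $y$ stay locally in a
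compact set. So the metrics and their inverses are locally bounded in the frame
$\{\phi^jv\}$, and a subsequence converges smoothly \cite[\S2.2]{LM3}. The limit
satisfies $g_d\ge g_0$.

\section{The Bergman kernel and the energy estimate}

From now on $k\ge3$. Let $dV$ denote the Lebesgue measure of $\p$, and also its
pull-back to $Y$. Let $\mathcal K$ be the reproducing kernel of the space of
holomorphic functions in $L^2(Y,e^{-|\pi|^2}dV)$. This space contains the
constants, so
$$ u(y)\,:=\,\log\mathcal K(y,y)-|\pi(y)|^2 $$
is a smooth invariant function. Let $\phi=\pi(y)$. Multiplication by
$\exp(-\langle\pi,\phi\rangle+|\phi|^2/2)$ is an isometry onto the space
$\mathcal A_\phi$ of holomorphic functions in $L^2(Y,e^{-|\pi-\phi|^2}dV)$.
Hence
\begin{equation}\label{eq:ext}
 e^{u(y)}\,=\,\sup\big\{|f(y)|^2\ :\ f\in\mathcal A_\phi,\ \|f\|\le1\big\}.
\end{equation}
Testing with a constant, and using the mean value inequality on a unit ball, we
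get
\begin{equation}\label{eq:ubd}
 u\ge-C\ \text{ on } Y,\qquad u\le C\ \text{ where } d\ge1 .
\end{equation}

The first assertion of the next lemma is an instance of Berndtsson's
plurisubharmonic variation of Bergman kernels \cite{Be}; we include a direct
proof. The second assertion is the main point.

\begin{lemma}\label{lem:berg}
The function $u$ is plurisubharmonic, and $Du\ge-C$ on $Y$.
\end{lemma}

\begin{proof}
For $\xi\in\so(k,\C)$ let $\partial_\xi$ be the induced holomorphic vector field
on $Y$, so that $\partial_\xi\pi=[\xi,\pi]$. Let $\mathcal S$ be the space of
holomorphic functions which lie in $L^2(e^{-\epsilon|\pi|^2}dV)$ for every
$\epsilon>0$. It is stable under multiplication by polynomials in $\pi$ and by
exponentials of linear forms in $\pi$. By Cauchy's formula along the flow of
$\xi$, it is also stable under $\partial_\xi$. For $t\in\C^*$ we have
$\mathcal K(ty',y)=\mathcal K(y',\bar ty)$, since both sides are holomorphic in
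$t$ and they agree for $|t|=1$. A change of variables now shows that
$\mathcal K(\cdot,y)\in\mathcal S$. In particular, $\mathcal S$ is dense in each
$\mathcal A_\phi$.

Fix $y$, and put $\phi=\pi(y)$ and $\delta=\pi-\phi$. Denote by $(\ ,\ )$ the
inner product of $L^2(e^{-|\delta|^2}dV)$. Let $\kappa\in\mathcal S$ be the unit
vector of $\mathcal A_\phi$ with $(f,\kappa)=f(y)/\kappa(y)$ for all
$f\in\mathcal A_\phi$. For a polynomial $\Phi$ in $\delta,\bar\delta$ put
$\Ex\,\Phi:=(\Phi\kappa,\kappa)$. If $\Phi$ is holomorphic, then
$\Ex\,\Phi=\Phi(y)$. In particular $\Ex\,\delta=0$.

Let $\alpha\in\p$ and $\ell=\langle\delta,\alpha\rangle$. For $f\in\mathcal S$
we have $(f,\bar\ell\kappa)=(\ell f,\kappa)=0$. Thus
\begin{equation}\label{eq:orth}
 \bar\ell\kappa\ \perp\ \mathcal A_\phi .
\end{equation}
H\"ormander's estimate holds on the Stein manifold $Y$ with its flat K\"ahler
metric, complete or not \cite[VIII.6.1]{De}. It says that a function orthogonal
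to $\mathcal A_\phi$ has norm at most that of its $\bar\partial$. Hence
\begin{equation}\label{eq:horm}
 \Ex\,|\langle\delta,\alpha\rangle|^2\le|\alpha|^2,\qquad \Ex\,|\delta|^2\le N .
\end{equation}
By Bergman's extremal formula, the Levi form of $\log\mathcal K(y,y)$ in the
direction $\alpha$ is the supremum of $|df_y(\alpha)|^2/|\kappa(y)|^2$ over the
unit vectors $f\in\mathcal A_\phi$ which vanish at $y$. Take $f$ proportional to
$\ell\kappa$. The supremum is then at least
$|\alpha|^4/\Ex|\ell|^2\ge|\alpha|^2$. So $u$ is plurisubharmonic.

We next show that the first inequality in (\ref{eq:horm}) is nearly an equality
in the directions tangent to the orbit. Let $\alpha=[\xi,\phi]$, keep
$\ell=\langle\delta,\alpha\rangle$, and put
$\Psi=\langle[\xi,\delta],\delta\rangle$. Then
$\partial_\xi|\delta|^2=\bar\ell+\Psi$. The flows of $\xi$ and $i\xi$ are
complete and preserve $dV$. So we may integrate by parts, and for
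$f\in\mathcal S$ we get
\begin{equation}\label{eq:ward}
 \big((\partial_\xi\Phi)\kappa+\Phi\,\partial_\xi\kappa,\ f\big)
 \,=\,\big((\bar\ell+\Psi)\Phi\kappa,\ f\big).
\end{equation}
We use this three times. Taking $\Phi=1$ and using (\ref{eq:orth}), we see that
$\partial_\xi\kappa$ is the orthogonal projection of $\Psi\kappa$ to
$\mathcal A_\phi$. Therefore
\begin{equation}\label{eq:proj}
 (\partial_\xi\kappa,\Psi\kappa)=\|\partial_\xi\kappa\|^2\le\Ex|\Psi|^2,
 \qquad
 \partial_\xi u(y)=\frac{\partial_\xi\kappa(y)}{\kappa(y)}=\Ex\,\Psi .
\end{equation}
Take $\Phi=\ell$ and $f=\kappa$. As $\ell\,\partial_\xi\kappa$ is holomorphic
and vanishes at $y$, we get
$$ |\alpha|^2\,=\,\Ex|\ell|^2+\Ex(\ell\Psi). $$
Finally take $\Phi=\bar\Psi$ and $f=\kappa$. Since
$\partial_\xi\bar\Psi=\langle[\xi,\pi],[\xi,\delta]\rangle$ and $\Ex\,\delta=0$,
we get
$$ \Ex\,|[\xi,\delta]|^2+(\partial_\xi\kappa,\Psi\kappa)
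 \,=\,\overline{\Ex(\ell\Psi)}+\Ex|\Psi|^2 . $$
By (\ref{eq:proj}) and (\ref{eq:horm}), the real number $\Ex(\ell\Psi)$ is at
most $\Ex|[\xi,\delta]|^2\le4N|\xi|^2$. Consequently
\begin{equation}\label{eq:lower}
 \Ex\,|\langle\delta,[\xi,\phi]\rangle|^2\ \ge\ |[\xi,\phi]|^2-4N|\xi|^2 .
\end{equation}

Consider the non-negative hermitian forms $q_1(\delta)=|[\phi,\delta^*]|^2$ and
$q_2(\delta)=|[\phi,\delta]|^2$ on $\p$. They have the same trace, because they
agree on real matrices. From (\ref{eq:proj}) with $\xi=[\phi,\phi^*]$, and from
(\ref{eq:id}), we have
$$ Du(y)\,=\,\Ex\,\tr\big([\phi,\phi^*][\delta,\delta^*]\big)
 \,=\,\Ex\,q_1-\Ex\,q_2 . $$
By (\ref{eq:horm}), $\Ex\,q_2\le\tr q_2$. Also
$q_1(\delta)=\sum_\xi|\langle\delta,[\xi,\phi]\rangle|^2$, where $\xi$ runs over
an orthonormal basis of $\so(k,\C)$. So (\ref{eq:lower}) gives
$\Ex\,q_1\ge\tr q_1-2Nk(k-1)$. Hence $Du\ge-2Nk(k-1)$.
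\end{proof}

We now show that the behavior of $u$ under scaling changes when $|\pi|$ passes
through $1$. This is how $u$ will detect the size of the Higgs field. Put
$m=\lfloor k/2\rfloor$ and $b=m(k-m)$.

\begin{lemma}\label{lem:bend}
There is a decomposition $u=u_0+T$ with the following properties:
\begin{enumerate}
\item $u_0(s\cdot y)=u_0(y)-b\log s$ for $s>0$;
\item $T\le C$ where $|\pi|\le1$;
\item $T\ge c\log^+|\pi|-C$ on $Y$;
\item $T(e^t\cdot y)$ is a convex non-decreasing function of $t$. In particular
$\dot u\ge-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the compact manifold of $Q$-isotropic $m$-planes
$F\subset\C^k$, with its $\mathrm O(k)$-invariant measure $dF$. For $\phi\in\p$
let $\phi_F\in S^2F^*$ be the restriction of $Q(\phi\,\cdot,\cdot)$ to $F$. The
map $\phi\mapsto\phi_F$ is onto. Let $\p_F$ be its kernel, and give $S^2F^*$ the
quotient norm. Define
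$$ Z:=\begin{cases}
 \{(F,\phi)\ :\ \phi_F=0\} & \text{if } k=2m+1,\\
 \{(F,\lambda,\phi)\ :\ \lambda\in F^*,\ \phi_F=\lambda^2\} & \text{if } k=2m .
 \end{cases} $$
This is a bundle of affine spaces modeled on $\p_F$, over $\mathcal F$ or over
the total space of $F^*$. It is smooth of dimension $N$, and the projection
$\varpi:Z\to\p$ is proper.

By (\ref{eq:cyc}), the formulas
$F=\mathrm{span}(v,\phi v,\ldots,\phi^{m-1}v)$ and
$\lambda=Q(\phi^mv,\cdot)|_F$ define an algebraic map $\iota:Y\to Z$ with
$\varpi\iota=\pi$. So $\iota$ is \'etale. The pair $(F,\phi)$ determines the
line $\C v$, by iterating the operation $F\mapsto F\cap\phi^{-1}F$. Hence it
determines $v$ up to sign. For even $k$ the sign is fixed by $\lambda$. For odd
$k$ it is fixed by the locally constant function
$\det(v,\ldots,\phi^{k-1}v)$. Thus $\iota$ is at most two-to-one, and it maps
each component of $Y$ isomorphically onto a Zariski open subset of a component
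of $Z$.

Let $L=\det F^*$. We have $\det\p_F=L^{-m-1}$. Also $\det T\mathcal F$ is $L^m$
for odd $k$ and $L^{m-1}$ for even $k$; in the even case the variable $\lambda$
contributes one more factor $L$. In both cases, then, the canonical bundle of
$Z$ is $L$. These identifications are $\mathrm{SO}(k)$-equivariant. So the
natural metric of $L$ defines a smooth measure $\mu$ on $Z$ which is, up to a
constant on each component, the product of $dF$ with the Lebesgue measures in
$\p_F$ and (for even $k$) in $\lambda$. Let $J\in H^0(Z,L)$ be the Jacobian of
$\varpi$, so that $\varpi^*dV=|J|^2d\mu$. On $Y$ it has no zeros, and $1/J$ is a
holomorphic map with values in $\det F\subset\Lambda^m\C^k$. We define
$$ u_0\,:=\,-\log|J|^2,\qquad T\,:=\,u-u_0 . $$
Comparing the effect of the dilation $(\lambda,\phi)\mapsto(\sqrt
s\,\lambda,s\phi)$ on the two measures, we get (1).

To prove (2), let $|\phi|\le1$, and let $f\in\mathcal A_\phi$ have norm $1$. On
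a component of $Y$, regarded as a subset of $Z$, the product $fJ$ is a
holomorphic form of top degree. It is locally square integrable on $Z$, so it
extends across the omitted analytic set. Its $L^2$ norm on $\{|\varpi|<2\}$ is
at most $C$. Since $\{|\varpi|\le1\}$ is compact, $|fJ|\le C$ there. By
(\ref{eq:ext}) this proves (2).

To prove (3), take $f=\langle1/J,\omega\rangle$ in (\ref{eq:ext}), where
$\omega$ is the unit vector in the direction of $1/J(y)$. Then
$|f(y)|^2=e^{u_0(y)}$ and $|f|^2dV\le\iota^*d\mu$. Therefore
$$ e^{-T(y)}\ \le\ 2\int_Ze^{-|\varpi-\phi|^2}d\mu . $$
Integrate first over the fiber of $Z$ above $F$. Up to a constant, the result is
$e^{-|\phi_F|^2}$ for odd $k$, and $\int e^{-|\lambda^2-\phi_F|^2}d\lambda$ for
even $k$. Both are at most $C/(1+|\phi_F|)$. For the second, choose unitary
coordinates on $F$ in which a diagonal entry of $\phi_F$ is at least
$c|\phi_F|$, keep only the diagonal entries in the exponent, and use
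$$ \int_\C e^{-c|\lambda^2-\alpha|^2}d\lambda
 =\frac12\int_\C e^{-c|x-\alpha|^2}\frac{dx}{|x|}\le\frac{C}{1+|\alpha|}\,, $$
where $d\lambda$ and $dx$ denote area. Thus $e^{-T}\le C$, and for
$0<\tau\le1$ we have
\begin{equation}\label{eq:mom}
 e^{-T(y)}\ \le\ C\int_{\mathcal F}|\phi_F|^{-\tau}dF .
\end{equation}

Since $k\ge3$, a non-zero $\phi\in\p$ does not vanish identically, as a
quadratic form, on the null cone of $Q$. Each null vector lies in a member of
each component of $\mathcal F$. So the holomorphic section $F\mapsto\phi_F$ is
not identically zero on any component. Near a given pair $(\phi,F)$ with
$|\phi|=1$, the Weierstrass preparation theorem expresses some entry of $\phi_F$
as a unit times a monic polynomial, of some degree $n$, in one of the local
coordinates of $\mathcal F$. If $n\tau<2$, the integral of $|\phi_F|^{-\tau}$
over a neighborhood of $F$ is therefore bounded, locally uniformly in $\phi$. By
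compactness there is $\tau=\tau(k)$ for which the integral in (\ref{eq:mom}) is
bounded on the sphere $|\phi|=1$. By homogeneity it is at most
$C|\phi|^{-\tau}$. This proves (3).

Finally, $u$ is subharmonic on the orbits of $\C^*$ and invariant under $S^1$.
So $T(e^t\cdot y)$ is convex in $t$. By (2) it is bounded above as
$t\to-\infty$, and hence it is non-decreasing.
\end{proof}

We can now prove the main theorem. Recall the function $r$ from (\ref{eq:r}).

\begin{thm}\label{thm:main}
For each $k\ge3$ there are constants $c,C>0$ with the following property. Let
$X$ be any hyperbolic Riemann surface, $a_2,\ldots,a_k$ any holomorphic
differentials on $X$, and $h$ a complete real harmonic metric. Let
$p\in\widetilde X$ and $r=r(p)$. Then:
\begin{enumerate}
\item for $0<\epsilon\le1/2$ we have
$\ c\,\epsilon^{C}\,\le\,r^2\,\sup_{B(p,\,\epsilon r)}e\,\le\,C$;
\item the energy $\int_{B(p,\,r/2)}e\,dA_{g_0}$ lies between $c$ and $C$.
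\end{enumerate}
\end{thm}

\begin{proof}
Identify $\widetilde X$ with the disc $\{|z|<R\}$, where $R=\coth r\ge10$ and
$z(p)=0$. We call $z$ the {\it adapted coordinate} at $p$. The ball $B(p,r)$ is
the unit disc, and on it the density $R/(R^2-|z|^2)$ of the Poincar\'e metric
lies between $r/2$ and $2r$. So on the unit disc $r^2e$ is comparable with
$|\phi|^2=|\phi|^2_h$, and $|a_j(z)|\le2^j$. Simpson's estimate gives
$|\phi|\le C$ for $|z|\le3/4$, and hence the two upper bounds.

The ball $B(p,\epsilon r)$ contains $\{|z|<\epsilon\}$, and $|\phi|^2$ is
subharmonic. So both lower bounds follow once we show that
\begin{equation}\label{eq:goal}
 s\,:=\,2\max_{|z|\le\epsilon}|\phi|\ \ge\ c\,\epsilon^C .
\end{equation}
If $r=1/10$, this follows from $g\ge g_d\ge g_0$. We may therefore assume that
$r<1/10$ and $s<1$. By the maximality of $r$, some $|a_j(z)|$ is at least
$2^{-j}$ at a point of the closed unit disc. We have $|a_j|\le(k|\phi|)^j$. So,
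by the maximum principle for $a_j$,
\begin{equation}\label{eq:big}
 \text{each circle } |z|=t,\ 1<t<2, \text{ has a point where }
 |\phi|\ge\frac1{2k}.
\end{equation}

For $0<\beta\le1$ define functions on $\{|z|<R\}$ by
$$ \hat y(z):=(1+|z|^2)\cdot y(z),\qquad
 w_\beta(z):=u\big(\beta^{-1}\cdot\hat y(z)\big). $$
Apply (\ref{eq:boch}) with $\sigma=(1+|z|^2)/\beta$. Here
$\dd\log\sigma=(1+|z|^2)^{-2}\ge\sigma^{-2}$. By Lemmas \ref{lem:berg} and
\ref{lem:bend}(4), there is $A=A(k)$ such that
$$ W_\beta\,:=\,w_\beta+A\log(1+|z|^2) $$
is subharmonic. By (\ref{eq:ubd}) we have $W_\beta\ge-C$. By
Theorem~\ref{thm:schwarz}, $d(\beta^{-1}\cdot\hat y)\ge R/(R^2-|z|^2)$. So
(\ref{eq:ubd}) also gives $W_\beta\le C+A\log(1+R^2)$ near $|z|=R$. The mean of
$W_\beta$ on $|z|=t$ is a convex function of $\log t$, whose slope is the mass
of $\Delta W_\beta/2\pi$ in $|z|<t$. Hence
\begin{equation}\label{eq:mass}
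 \frac1{2\pi}\int_{|z|<4}\Delta W_\beta\ \le\
 \frac{2C+A\log(1+R^2)}{\log(R/4)} .
\end{equation}
As $R\ge10$, the right side is bounded independently of $R$ and $\beta$.

We compare two of these functions. Put
$$ U\,:=\,T(s^{-1}\cdot\hat y)-T(\hat y)\,=\,W_s-W_1+b\log(1/s). $$
By (\ref{eq:mass}) we have $\int_{|z|<4}|\Delta U|\le C$, and by
Lemma~\ref{lem:bend}(4) we have $U\ge0$. For $|z|\le\epsilon$ we have
$|\pi\hat y|\le s$, so $U\le C$ there by parts (2) and (3) of that lemma. Now
consider a point where $|\phi|\ge1/2k$. By convexity, $T(s^{-1}\cdot y')-T(y')$
does not increase when $y'=\hat y$ is scaled down until $|\pi y'|=1/2k$. Parts
(2) and (3) then give
\begin{equation}\label{eq:Ulow}
 U\ \ge\ c\log(1/s)-C\qquad\text{wherever } |\phi|\ge1/2k .
\end{equation}

On $\{|z|<4\}$ write $U=H+P$, where $H$ is harmonic and
$$ P(z)\,=\,\frac1{2\pi}\int_{|\zeta|<4}\log|z-\zeta|\ \Delta U(\zeta) . $$
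The $L^1$ norm of $P$ on this disc is at most $C$. Since $U\ge0$, the mean value
property gives $H\ge-C$ for $|z|\le3$. Averaging over $|z|=\epsilon$ gives
$H(0)\le C\log(1/\epsilon)$. By Harnack's inequality, $H\le C\log(1/\epsilon)$
for $|z|\le2$. On the circle $|z|=t$ we have
$$ |P|\ \le\ C+\int_{|\zeta|<4}\log^+\frac1{\big|t-|\zeta|\big|}\ |\Delta
 U(\zeta)| , $$
and the integral of the right side over $1<t<2$ is at most $C$. So for some
$t\in(1,2)$ we have $U\le C\log(1/\epsilon)$ on the whole circle $|z|=t$.
Together with (\ref{eq:big}) and (\ref{eq:Ulow}), this gives
$\log(1/s)\le C\log(1/\epsilon)$, which proves (\ref{eq:goal}).
\end{proof}

\section{Compactness for Hitchin minimal surfaces}

It is clear from (\ref{eq:r}) that $r$ is invariant under deck transformations
and $1$-Lipschitz for $g_0$. So
$$ g_a\,:=\,g_0/r^2 $$
is a complete continuous metric on $X$, defined by the differentials alone. In
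the adapted coordinate at any point, it is uniformly comparable with $|dz|^2$ on
$\{|z|\le1/2\}$.

We will use a standard fact. A sequence of harmonic maps from a plane domain to
$\mathrm{SL}(k,\R)/\mathrm{SO}(k)$, with locally uniformly bounded derivatives,
has a smoothly convergent subsequence after composition with isometries. The
Higgs field of the limit is holomorphic, so it has isolated zeros unless the
limit is constant.

\begin{thm}\label{thm:cpt}
Fix $k\ge3$, and consider complete real harmonic metrics on arbitrary hyperbolic
surfaces, for arbitrary differentials.
\begin{enumerate}
\item We have $g\le Cg_a$, and $\dist_{g_a}\le C\dist_g+C$ on $\widetilde X$.
\item Every ball of radius $1$ in $(\widetilde X,g)$ has area and total absolute
curvature at most $C$.
\item Let $f_i$ be any sequence of the associated harmonic maps, written in the
adapted coordinates at any points $p_i\in\widetilde X_i$. After composition with
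isometries, a subsequence converges smoothly on compact subsets of a domain
$\Omega\ni0$ in $\C$ to a non-constant harmonic map, whose metric
$|\phi|^2|dz|^2$ has isolated zeros and is complete on $\Omega$.
\end{enumerate}
In particular, when $a_2=0$ the bounds in {\rm(2)} hold for the induced metric
of the minimal surface, and the limit in {\rm(3)} is a complete branched minimal
surface.
\end{thm}

\begin{proof}
The inequality $g\le Cg_a$ is the upper bound in Theorem~\ref{thm:main}. Let
$D_p$ be the disc $\{|z|\le1/4\}$ in the adapted coordinate at $p$. We claim
that every path from $p$ to $\partial D_p$ has $g$-length at least $c$. If not,
take a sequence of examples with lengths tending to $0$, and pass to a limit on
$\{|z|<3/4\}$. By Theorem~\ref{thm:main} the limit is not constant. So its Higgs
field has no zeros on some closed round annulus about $0$ in $D_p$. Every one of
the paths crosses this annulus, which is a contradiction.

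Now cut an arbitrary path at points $p_0,p_1,\ldots$, where $p_{i+1}$ is its
first exit from $D_{p_i}$. Each full piece has $g$-length at least $c$, and each
$D_p$ has $g_a$-diameter at most $C$. This proves (1).

The $g$-area of $D_p$ is at most $C$. Its total absolute curvature is
$\int_{D_p}\Delta\log|\phi|$. The subharmonic function $\log|\phi|$ is at most
$C$ for $|z|\le3/4$, and at least $-C$ at some point of $D_p$. So the
Poisson--Jensen formula bounds this integral by $C$. By (1), a unit ball of $g$
lies in a $g_a$-ball of radius $C$. The latter is covered by a bounded number of
discs $D_p$, since $g_a$ is a length metric which is uniformly comparable with
the euclidean one in each adapted coordinate. This proves (2).

For (3), write the $i$-th metric $g_a$ as $\rho_i^{-2}|dz|^2$ on $\{|z|<R_i\}$.
Thus $\rho_i(z)=r(z)(R_i^2-|z|^2)/R_i$. Extended by zero, $\rho_i$ is a
$2$-Lipschitz function on $\C$, and $1\le\rho_i(0)\le2$. Pass to a subsequence
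with $\rho_i\to\rho$, and let $\Omega$ be the component of $\{\rho>0\}$ which
contains $0$. By (1), $|\phi_i|\le C/\rho_i$. So the maps subconverge on
$\Omega$, and by Theorem~\ref{thm:main} the limit is not constant. The Lipschitz
bound gives
$$ \dist_{g_a}(0,z)\ \ge\ \tfrac12\max\big\{\log(1/\rho_i(z)),\
 \log(1+|z|)\big\}. $$
We combine this with (1) and pass to the limit along a fixed compact path. It
follows that every path which leaves all compact subsets of $\Omega$ has
infinite length in the limit metric.
\end{proof}

For a metric $g'$ on $X$ and $\gamma\in\pi_1(X)$, let
$\ell_{g'}(\gamma)=\lim_n\frac1n\dist_{g'}(p,\gamma^np)$ be the stable length.
The following is the form of the Dai--Li conjecture announced in the
introduction.

\begin{cor}
Let $h$ be a complete real harmonic metric on $(E,\theta)$. Let
$(E',\theta',h')$ be any harmonic bundle on $X$ with the same characteristic
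polynomial, and define $g'=e'g_0$ from it as before. Then $e'(p)$ is at most $C$
times the mean of $e$ on $B(p,r(p)/2)$, and
$$ \ell_{g'}(\gamma)\ \le\ C\,\ell_g(\gamma)\qquad
 \text{for all }\gamma\in\pi_1(X). $$
\end{cor}

\begin{proof}
Simpson's estimate gives $g'\le Cg_a$. Now apply Theorem~\ref{thm:main}(2) and
Theorem~\ref{thm:cpt}(1). The additive constant disappears in the stable length.
\end{proof}

Finally we show that the limits in Theorem~\ref{thm:cpt} can have zeros. So $g$
and $g_a$ are not uniformly bi-Lipschitz.

\begin{prop}
Let $k=3$, let $X$ be compact, and let $\omega$ be a holomorphic $1$-form with a
simple zero at $p$. Let $\theta_t$ be the point of the Hitchin section with
eigenvalues $-t\omega/3,\,-t\omega/3,\,2t\omega/3$. As $t\to\infty$, we have
$r(p)^2e(p)\to0$, and the curvature of $g$ is not bounded below.
\end{prop}

\begin{proof}
Choose coordinates $z$, on discs about $p$ which exhaust $\C$ as $t\to\infty$,
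such that $t\omega=z\,dz$. The radius $r(p)$ is comparable with $t^{-1/2}$, so
we must show that $|\phi(0)|\to0$. Put $\psi=\phi+z/3$. Its characteristic
polynomial is $x^2(x-z)$, and $(\psi,v)$ satisfies (\ref{eq:cyc}). Evaluating on
the basis $v,\psi v,\psi^2v$, we find that $\psi^2=Q(w,\cdot)\,w$, where
$w=\psi^2v$. By Simpson's estimate $\psi$, and hence $w$, is locally bounded.
Pass to a limit along a subsequence. We get a harmonic bundle on $\C$, with a
holomorphic section $w$, satisfying the same identities.

The endomorphism $n=\psi(\psi-z)$ is $-z$ times the nilpotent part of $\psi$.
Sagman and Smillie \cite[Theorem B]{SS} prove that, on the unit disc, the
nilpotent part of a Higgs field has an interior bound in terms of the rank and of
the ratio of the largest eigenvalue to the smallest gap between distinct
eigenvalues, provided that the multiplicities are constant. Apply this to the
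disc of radius $|z|/2$ about $z\ne0$. It shows that $|n|$ is bounded on $\C$. By
(\ref{eq:hit}) and (\ref{eq:id}),
$$ \dd\,|n|^2\,=\,|\partial_hn|^2+|[\psi,n^*]|^2 . $$
A bounded subharmonic function on $\C$ is constant. So $n^*$ commutes with
$\psi$, and hence with $n$. Being normal and nilpotent, $n$ vanishes. Thus
$z\psi=Q(w,\cdot)\,w$. This forces $w(0)=0$, and then $\psi(0)=0$, which proves
the first assertion.

If the curvature of $g$ were bounded below, then $\Delta\log|\phi|$ would be
bounded above on the unit disc. Since $|\phi|\ge c$ on the unit circle,
$|\phi(0)|$ would then be bounded below.
\end{proof}

\noindent{\bf Remark.} In this example $a_2\neq0$. We do not know whether, for
minimal surfaces, the integral bound on the curvature in
Theorem~\ref{thm:cpt}(2) can be replaced by a pointwise bound in every rank.

\begin{thebibliography}{LTW}

\bibitem[BH]{BH} Y.~Benoist and D.~Hulin, {\em Cubic differentials and
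hyperbolic convex sets}, J. Differential Geom. {\bf 98} (2014), 1--19.

\bibitem[Be]{Be} B.~Berndtsson, {\em Subharmonicity properties of the Bergman
kernel and some other functions associated to pseudoconvex domains}, Ann. Inst.
Fourier {\bf 56} (2006), 1633--1662.

\bibitem[BAG]{BAG} I.~Biswas, P.~Ar\'es-Gastesi and S.~Govindarajan, {\em
Parabolic Higgs bundles and Teichm\"uller spaces for punctured surfaces}, Trans.
Amer. Math. Soc. {\bf 349} (1997), 1551--1560.

\bibitem[Ca]{Ca} E.~Calabi, {\em Complete affine hyperspheres I}, Symposia
Mathematica X, Academic Press, 1972, 19--38.

\bibitem[CY]{CY} S.-Y.~Cheng and S.-T.~Yau, {\em Complete affine hypersurfaces
I}, Comm. Pure Appl. Math. {\bf 39} (1986), 839--866.

\bibitem[Ch]{Ch} M.~Christ, {\em On the $\bar\partial$ equation in weighted
$L^2$ norms in $\C^1$}, J. Geom. Anal. {\bf 1} (1991), 193--230.

\bibitem[DL1]{DL1} S.~Dai and Q.~Li, {\em On cyclic Higgs bundles},
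arXiv:1710.10725.

\bibitem[DL2]{DL2} S.~Dai and Q.~Li, {\em Domination results in $n$-Fuchsian
fibers in the moduli space of Higgs bundles}, arXiv:2005.13960.

\bibitem[De]{De} J.-P.~Demailly, {\em Complex analytic and differential
geometry}, Institut Fourier, Grenoble, 2012.

\bibitem[DT]{DT} B.~Deroin and N.~Tholozan, {\em Dominating surface group
representations by Fuchsian ones}, Int. Math. Res. Not. (2016), 4145--4166.

\bibitem[H1]{H1} N.~Hitchin, {\em The self-duality equations on a Riemann
surface}, Proc. London Math. Soc. {\bf 55} (1987), 59--126.

\bibitem[H2]{H2} N.~Hitchin, {\em Lie groups and Teichm\"uller space}, Topology
{\bf 31} (1992), 449--473.

\bibitem[JP]{JP} M.~Jarnicki and P.~Pflug, {\em Extension of holomorphic
functions}, de Gruyter, Berlin, 2000.

\bibitem[KR]{KR} B.~Kostant and S.~Rallis, {\em Orbits and representations
associated with symmetric spaces}, Amer. J. Math. {\bf 93} (1971), 753--809.

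\bibitem[La]{La} F.~Labourie, {\em Cross ratios, Anosov representations and the
energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 41} (2008).

\bibitem[LTW]{LTW} F.~Labourie, J.~Toulisse and M.~Wolf, {\em Plateau problems
for maximal surfaces in pseudo-hyperbolic spaces}, arXiv:2006.12190.

\bibitem[L]{L} Q.~Li, {\em Harmonic maps for Hitchin representations},
arXiv:1806.06884.

\bibitem[LM1]{LM1} Q.~Li and T.~Mochizuki, {\em Complete solutions of Toda
equations and cyclic Higgs bundles over non-compact surfaces}, arXiv:2010.05401.

\bibitem[LM2]{LM2} Q.~Li and T.~Mochizuki, {\em Harmonic metrics of generically
regular semisimple Higgs bundles on non-compact Riemann surfaces},
arXiv:2210.08215.

\bibitem[LM3]{LM3} Q.~Li and T.~Mochizuki, {\em Higgs bundles in the Hitchin
section over non-compact hyperbolic surfaces}, arXiv:2307.03365.

\bibitem[Mi]{Mi} Y.~Minsky, {\em Harmonic maps, length, and energy in
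Teichm\"uller space}, J. Differential Geom. {\bf 35} (1992), 151--217.

\bibitem[Mo]{Mo} T.~Mochizuki, {\em Asymptotic behaviour of certain families of
harmonic bundles on Riemann surfaces}, J. Topol. {\bf 9} (2016), 1021--1073.

\bibitem[MS]{MS} T.~Mochizuki and S.~Szab\'o, {\em Asymptotic behaviour of
large-scale solutions of Hitchin's equations in higher rank}, arXiv:2303.04913.

\bibitem[SS]{SS} N.~Sagman and P.~Smillie, {\em Local asymptotics for Hitchin's
equations and high energy harmonic maps}, arXiv:2502.01395.

\bibitem[S]{S} C.~Simpson, {\em Harmonic bundles on noncompact curves}, J. Amer.
Math. Soc. {\bf 3} (1990), 713--770.

\bibitem[W]{W} T.~Y.-H.~Wan, {\em Constant mean curvature surface, harmonic
maps, and universal Teichm\"uller space}, J. Differential Geom. {\bf 35} (1992),
643--657.

\bibitem[Y]{Y} S.-T.~Yau, {\em A general Schwarz lemma for K\"ahler manifolds},
Amer. J. Math. {\bf 100} (1978), 197--203.

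\end{thebibliography}
\end{document}
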